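# Algebraicity modulo prime powers, hypergeometric series and unit-root monodromy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a $p$-integral hypergeometric series ${}_nF_{n-1}$ with rational parameters of common denominator $d$. Vargas-Montoya bounded the degree of $f$ modulo $p$ by $p^{n^2\varphi(d)}$ when the hypergeometric equation is irreducible and $p\nmid d$. We prove a sharp bound for the degree of $f$ modulo every power $p^s$, with no condition on the parameters or on the prime. Under Vargas-Montoya's hypotheses, we show that this degree equals $c\,p^{es}$ for large $s$, and we determine $e$ at every prime, small or large. For transcendental $f$, the exponent $n^2\varphi(d)$ is lowered to $n\varphi(d)/2$. The upper bound is elementary. The lower bound combines D'Addezio's parabolicity theorem with a $p$-adic transcendence theorem of Waldschmidt.

## 1. Introduction

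A power series can be transcendental over $\mathbb Q(z)$ while all its reductions $f_{|p}\in\mathbb F_p[[z]]$ are algebraic. Furstenberg [Fu] and Deligne [De] proved algebraicity of the reductions for diagonals of algebraic series, and Adamczewski and Bell [AB] bounded their degrees by a fixed power of $p$. The same is expected of all $G$-functions. For rational coefficients, the conjecture recorded in [V1] reads as follows.

**Conjecture 1.1** (Adamczewski–Delaygue). *Let $f$ be a $G$-function lying in $\mathbb Z_{(p)}[[z]]$ for infinitely many $p$. For almost all these primes, $f_{|p}$ is algebraic of degree less than $p^c$, with $c$ independent of $p$.*

We consider the series
$$f(z)=\sum_{k\ge0}\frac{(\alpha_1)_k\cdots(\alpha_n)_k}{(\beta_1)_k\cdots(\beta_n)_k}z^k,\qquad \alpha_i,\beta_j\in\mathbb Q\setminus\mathbb Z_{\le0},\quad\beta_n=1,\tag{1.1}$$
and a prime $p$ with $f\in\mathbb Z_{(p)}[[z]]$. Let $d$ be the least common denominator of the parameters. Vargas-Montoya [V1] proved that $\deg f_{|p}\le p^{n^2\varphi(d)}$ under the hypothesis
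$$p\nmid d\quad\text{and}\quad\alpha_i-\beta_j\notin\mathbb Z\ \text{ for all } i,j.\tag{H}$$
He later constructed explicit annihilating polynomials [V2]. Caruso, Fürnsinn and Vargas-Montoya [CFV] obtained the bound $q^n$, with $q$ as below, for $p>2d\max(|\alpha_i|+1,|\beta_j|+1)$, and noted that the exponent $n$ can be lowered. Caruso and Fürnsinn [CF] proved algebraicity for all parameters and primes.

We work modulo all powers of $p$, in the spirit of Christol [C1] and of Denef and Lipshitz [DL]. Let $\deg_{p^s}f$ be the least degree over $\mathbb Q(z)$ of an algebraic series in $\mathbb Z_{(p)}[[z]]$ congruent to $f$ modulo $p^s$. For $s=1$ this is $\deg f_{|p}$ (Lemma 4.1).

Let $\ell\ge1$ be least such that multiplication by $p^\ell$ preserves, modulo $\mathbb Z$, the multiset of the $p$-integral $\alpha_i$ and that of the $p$-integral $\beta_j$. It divides $\varphi(d)$. Let $E$ be the completion of $\mathbb Q_p(z)$ for the Gauss norm, and put
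$$q=p^\ell,\qquad r=\dim_E\sum_{j\ge0}E\,f(z^{q^j}).$$

**Theorem 1.2.** *For every series (1.1) and every prime $p$ with $f\in\mathbb Z_{(p)}[[z]]$, we have $r\le n$ and*
$$\deg_{p^s}f\le(q^r-1)\,q^{r(s-1)}\qquad(s\ge1).$$
*For each $n\ge2$ and each large $p$, there are parameters with $r=n$ for which equality holds for all $s$.*

Under (H) we find the exact growth of the degree. It depends on the symmetries of the pair of multisets $\mathbf a=(\{\alpha_i\},\{\beta_j\})$ in $\mathbb Z_{(p)}/\mathbb Z$. Write $\mathbf a\sim\mathbf b$ if $\mathbf b=\mathbf a+t$ for some $t$.

- Let $m$ be the number of $t$ with $\mathbf a+t=\mathbf a$.
- Let $\tau$ be the number of $i\in\mathbb Z/\ell$ with $p^i\mathbf a\sim\mathbf a$.
- Put $\theta=1$ if every $\mathbf a-\beta_j$ has the form $\pm p^i\mathbf a$, and $\theta=0$ otherwise.

If $-\mathbf a\sim\mathbf a$, call $\mathbf a$ *symplectic* when $\sum(\beta_j-\alpha_j)\in\mathbb Z$, and *orthogonal* otherwise. If $-\mathbf a\not\sim\mathbf a$, call it *unitary* when $-\mathbf a\sim p^i\mathbf a$ for some $i$, and *linear* otherwise.

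**Theorem 1.3.** *Let $f\in\mathbb Z_{(p)}[[z]]$ satisfy (H) and be transcendental over $\mathbb Q(z)$.*

*(i) There is $c>0$ such that, for all large $s$,*
$$\deg_{p^s}f=c\,p^{es},\qquad e=r\ell-\frac{m\ell}{\tau}\,\varepsilon,$$
*where $\varepsilon$ is given by the following table.*

| type | $r<n$ | $r=n$ |
|---|---|---|
| linear | $0$ | $\theta$ |
| symplectic | $0$ | $\tau(\tau-1)/2$ |
| orthogonal | $0$ | $\tau(\tau+1)/2$ |
| unitary | $1/2$ if $n=2r=2m\tau$, else $0$ | $(\tau^2+\theta)/2$ |

*(ii) We have $r\ell\le n\varphi(d)/2$. Hence $\deg_{p^s}f<p^{sn\varphi(d)/2}$ for all $s\ge1$. The value $e=n\varphi(d)/2$ occurs for infinitely many $d$.*

*(iii) Represent $\mathbf a$ in $(0,1]$ and put $Z_{\mathbf a}(t)=\#\{i:\alpha_i\le t\}-\#\{j:\beta_j\le t\}$. Let $h(\mathbf a)$ be the number of maximal subintervals of $[0,1)$ on which $Z_{\mathbf a}$ takes its minimum. If $p$ is large in terms of $\mathbf a$, then $r=\min_i h(p^i\mathbf a)$.*

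At every prime satisfying (H), $r$ is the multiplicity of the largest generic slope of the hypergeometric $F$-isocrystal (Proposition 6.5). The numbers $h(p^i\mathbf a)$ already govern the upper bounds of [V2]. For ${}_2F_1(\frac12,\frac12;1;z)$, the value $e=1$ goes back to Igusa [Ig]. Related questions of algebraic independence over $E$ are studied in [V3].

We do not control $c$ or the threshold for $s$ in (i), so (i) gives no lower bound at $s=1$. When (H) fails, the degree still has the form $c\,p^{es}$ for large $s$, but we only prove $e\le r\ell$.

The proofs rest on the fact that $\deg_{p^s}f$ counts the points modulo $p^s$ of an orbit of a compact $p$-adic Lie group. For the upper bound, we use the sections of hypergeometric series, as in [Dw, C2, V2, CFV, CF], but over $E$ instead of modulo $p$. The unit factors that arise then become harmless. For the exact exponent, D'Addezio's theorem gives the Zariski closure of the group, and we show that the group is open in it. The use of transcendence for such a purpose comes from the work of Serre [S1, Chap. III] and Henniart [He] on abelian $\ell$-adic representations.

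Sections 2 and 3 state the two general results that we need, and Sections 4 and 5 prove them. Section 6 proves Theorems 1.2 and 1.3 and gives examples.

## 2. Analytic elements and algebraicity modulo $p^s$

Let $W$ be the field of series $\sum_{k\in\mathbb Z}a_kz^k$ over $\mathbb Q_p$ with bounded coefficients and $a_k\to0$ as $k\to-\infty$. It contains $E$. Both fields are complete with uniformizer $p$, and the residue extension $\mathbb F_p((z))/\mathbb F_p(z)$ is separable.

Let $\widetilde E\subset\widetilde W$ be their completed maximal unramified extensions. The absolute Galois group $\mathcal G$ of $\mathbb F_p(z)$ acts on $\widetilde E$. The Frobenius lift $\sigma:z\mapsto z^p$ and the derivation $\delta=z\,d/dz$ extend to these fields and commute with $\mathcal G$. We have $\delta\sigma=p\sigma\delta$. In $\widetilde W$, the fixed field of $\sigma^\ell$ is the unramified field $\mathbb Q_q$, and the kernel of $\delta$ is the completed maximal unramified extension $\breve{\mathbb Q}_p$ of $\mathbb Q_p$. For $X\subset W$, we write $\sigma^*X$ for the $E$-span of $\sigma X$.

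The next statement plays the role of the general degree bound in [V1, §2].

**Theorem 2.1.** *Let $f\in1+z\mathbb Z_{(p)}[[z]]$ and $q=p^\ell$. Suppose that $N=\sum_jE\,\sigma^{\ell j}f$ has finite dimension $r$. Let $V$ be the space of $E$-linear maps $N\to\widetilde E$ commuting with $\sigma^\ell$.*

*(i) The space $N$ is $\delta$-stable and contained in $\widetilde E$. We have $\dim_{\mathbb Q_q}V=r$ and*
$$V\otimes_{\mathbb Q_p}\breve{\mathbb Q}_p=\bigoplus_{i\in\mathbb Z/\ell}\operatorname{Hom}_{E,\delta}(\sigma^{i*}N,\widetilde E).\tag{2.1}$$
*The inclusion $v\in V$ corresponds to the tuple of inclusions.*

*(ii) We have $\deg_{p^s}f\le(q^r-1)q^{r(s-1)}$ for all $s\ge 1$.*

*(iii) Let $\Gamma\subset\mathrm{GL}(V)$ be the image of the absolute Galois group of $\overline{\mathbb F}_p(z)$. Then $\deg_{p^s}f=c\,p^{es}$ for large $s$, with $c>0$ and $e=\dim_{\mathbb Q_p}\operatorname{Lie}(\Gamma)\,v$.*

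## 3. Overconvergent Frobenius structures and monodromy

Let $U$ be a smooth geometrically connected curve over a finite field $\mathbb F$ of characteristic $p$. Frobenius structures will refer to the $|\mathbb F|$-th power map.

An overconvergent $F$-isocrystal $\mathcal M^\dagger$ on $U$ has an underlying convergent one, $\mathcal M$. After forgetting Frobenius, they have monodromy groups $G(\mathcal M)\subset G(\mathcal M^\dagger)$. The slopes are constant on a dense open set. There $\mathcal M$ has a slope filtration, whose last quotient has the largest slope.

Unit-root $F$-isocrystals correspond to $p$-adic representations of $\pi_1(U)$. For them, $G(\mathcal M)$ is the Zariski closure of the image of $\pi_1(U_{\overline{\mathbb F}})$, after extension of scalars [Cr, Prop. 3.7].

We use three further known results.

**Theorem 3.1** (D'Addezio [DA, Thm. 1.1.1]). *If $\mathcal M$ has constant slopes, then $G(\mathcal M)$ is the stabilizer of the slope filtration in $G(\mathcal M^\dagger)$.*

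**Theorem 3.2** (Abe [Ab, Thms. 4.2.2 and 4.4.1], Lafforgue [La, Thm. VII.6]). *An irreducible overconvergent $F$-isocrystal on $U$, with coefficients in $\overline{\mathbb Q}_p$, has a constant twist with the following properties. Its Frobenius polynomials at closed points have coefficients in one number field. Their roots have absolute value $1$ at all places not above $p$. Under each embedding of that field in $\overline{\mathbb Q}_p$, they are the Frobenius polynomials of an overconvergent $F$-isocrystal on $U$.*

Let $\mathcal L\subset\overline{\mathbb Q}_p$ be the $\mathbb Q$-space of $p$-adic logarithms of nonzero algebraic numbers, with $\log p=0$.

**Theorem 3.3** (Waldschmidt–Masser [Wa]; see also [Da]). *Let $A$ be a $t\times u$ matrix over $\mathcal L$ of rank less than $tu/(t+u)$. Then there are subspaces $R\subset\mathbb Q^t$ and $R'\subset\mathbb Q^u$ with $RAR'=0$ and $\dim R/t+\dim R'/u>1$.*

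A compact $p$-adic group can have smaller dimension than its Zariski closure. An example is $\{(u,u^a):u\in1+p\mathbb Z_p\}$ with $a\in\mathbb Z_p\setminus\mathbb Q$. We must exclude this. Say that a representation of $\pi_1(U)$ has *overconvergent origin* if its unit-root $F$-isocrystal is a subquotient of some $\mathcal M$ as above. This property is preserved by duals, tensor products, subquotients and finite étale pullback.

**Theorem 3.4.** *Let $V$ be a semisimple $\mathbb Q_p$-representation of $\pi_1(U)$ such that $V\otimes\overline{\mathbb Q}_p$ has overconvergent origin. Then the image $\Gamma$ of $\pi_1(U_{\overline{\mathbb F}})$ has the same Lie algebra as its Zariski closure.*

## 4. Proof of Theorem 2.1

**Lemma 4.1.** *If $f\in\mathbb Z_{(p)}[[z]]\cap\widetilde E$, then $\deg_{p^s}f$ is the number $D$ of $\mathcal G$-conjugates of $f$ modulo $p^s$.*

*Proof.* If $g\in\mathbb Z_{(p)}[[z]]$ is algebraic, then $E(g)\subset W$ is unramified over $E$. So $g$ lies in $\widetilde E$ and has at most $\deg g$ conjugates. This gives $D\le\deg_{p^s}f$.

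Conversely, the stabilizer of $f$ modulo $p^s$ contains the decomposition group at $z=0$. Its fixed field $E'$ therefore lies in $W$. It has degree $D$, and its residue field $k'$ lies in $\mathbb F_p((z))$. Successive approximation shows that $f$ is congruent modulo $p^s$ to an element of $\mathcal O_{E'}$.

Choose a generator $\bar\vartheta$ of $k'$. Subtracting a truncation and dividing by a power of $z$, we arrange that it vanishes at $0$ and that its other conjugates have poles there. Its minimal polynomial $\bar P\in\mathbb F_p[z,Y]$ then satisfies $\bar P(0,0)=0\ne\partial_Y\bar P(0,0)$. Lift it to $P\in\mathbb Z[z,Y]$, of the same degree, with $P(0,0)=0$. The root $\vartheta\in z\mathbb Z_{(p)}[[z]]$ of $P$ lifts $\bar\vartheta$ and generates $E'$.

The subring $A=\mathbb Q(z,\vartheta)\cap\mathbb Z_{(p)}((z))$ of $\mathcal O_{E'}$ surjects onto $k'$. Indeed, each nonzero element of $\mathbb F_p[z,\bar\vartheta]$ has a lift which is a unit of $A$: lift it to $\mathbb Z[z,\vartheta]$ and delete the initial terms divisible by $p$. Hence $f\equiv g\pmod{p^s}$ for some $g\in A$. Removing the polar part of $g$ gives $\deg_{p^s}f\le D$. ∎

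*Proof of Theorem 2.1.* Let $b_1,\dots,b_r$ be a basis of $N^\circ=N\cap\mathcal O_W$. The reductions of the $b_i$ are linearly independent over $\mathbb F_p(z)$. By separability, so are all their $p$-power powers of a given exponent. Hence $(\sigma^{\ell j}b_i)_i$ is a basis of $N^\circ$ for every $j$.

By Lang's theorem and successive approximation [Fo, A1.2], $N\otimes_E\widetilde E$ has a basis fixed by $\sigma^\ell$. Thus $\dim_{\mathbb Q_q}V=r$. The multiplication map to $\widetilde W$ sends this basis into $\mathbb Q_q$, so $N\subset\widetilde E$.

Write $x\in N^\circ$ as $\sum_ia_{ij}\sigma^{\ell j}b_i$. Then
$$\delta x=\lim_{j\to\infty}\sum_i\delta(a_{ij})\,\sigma^{\ell j}b_i.$$
So $\delta N\subset N$. The same formula for $w(x)$ shows that every $w\in V$ commutes with $\delta$. The map $w\mapsto\sigma^iw\sigma^{-i}$ is $\sigma^i$-semilinear, and takes a basis of $V$ to $r$ independent horizontal maps on $\sigma^{i*}N$. This proves (2.1).

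The map $w\mapsto w(f)$ embeds $V$ in $\widetilde E$ equivariantly. The preimage $T$ of $\mathcal O_{\widetilde E}$ is a $\mathcal G$-stable $\mathbb Z_q$-lattice, and $v\in T\setminus pT$. The decomposition group at $0$ fixes $v$ and surjects onto $\operatorname{Gal}(\overline{\mathbb F}_p/\mathbb F_p)$, so $\mathcal Gv=\Gamma v$. Lemma 4.1 now gives
$$\deg_{p^s}f=\#(\Gamma v\bmod p^sT).\tag{4.1}$$
Counting the primitive vectors of $T/p^sT$ proves (ii). The orbit $\Gamma v$ is a compact $p$-adic submanifold of dimension $e$, so (iii) follows from [S2, Thm. 9]. ∎

## 5. Proof of Theorem 3.4

**Lemma 5.1.** *Let $Y\subset\mathcal L^t$ be a $\mathbb Q$-subspace such that $b\cdot Y$ is infinite-dimensional for every nonzero $b\in\mathbb Q^t$. Then $Y$ spans $\overline{\mathbb Q}_p^{\,t}$.*

*Proof.* For $Y_0\subset Y$ of finite dimension, the set $\{b:\dim b\cdot Y_0<t^2\}$ is Zariski closed in $\mathbb Q^t$. These sets decrease to $\{0\}$, so one of them equals $\{0\}$. Fix such a $Y_0$. For a subspace $R\subset\mathbb Q^t$, let $\nu(R)$ be the dimension of the image of $Y_0$ in $\operatorname{Hom}(R,\mathcal L)$. Then $\nu(R)\ge t\dim R$.

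Starting from $R_0=0$, choose $R_{j+1}\supsetneq R_j$ minimizing
$$\frac{\nu(R_{j+1})-\nu(R_j)}{\dim R_{j+1}-\dim R_j},$$
until $\mathbb Q^t$ is reached. These ratios are nondecreasing, hence at least $t$.

Take bases adapted to the $R_j$ and to their annihilators in $Y_0$. The matrix of the pairing $\mathbb Q^t\times Y_0\to\mathcal L$ is then block triangular. Its diagonal blocks have sizes $t_j\times u_j$ with $u_j\ge t\,t_j$. By minimality, no block admits subspaces as in Theorem 3.3. Each block therefore has rank at least $t_ju_j/(t_j+u_j)>t_j-1$, and the whole matrix has rank $t$. ∎

*Proof of Theorem 3.4.* **First step: reduction to characters.** After a finite étale cover, the Zariski closure $\mathbf G'$ of the image of $\pi_1(U)$ is connected and reductive. The identity component $\mathbf G$ of the Zariski closure of $\Gamma$ is normal in $\mathbf G'$, hence reductive. By [Bo, Cor. 7.9], $\operatorname{Lie}\Gamma$ contains the derived algebra of $\operatorname{Lie}\mathbf G$.

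Choose characters $\chi_1,\dots,\chi_t$ of $\mathbf G'$ over $\overline{\mathbb Q}_p$ whose restrictions form a rational basis of the characters of $\mathbf G$. It suffices to show that the $\log\chi_j$ are linearly independent on $\Gamma$. Suppose not. Then there is a nontrivial relation
$$\sum_ja_j\log\chi_j=a_0\deg\quad\text{on }\pi_1(U).\tag{5.1}$$

**Second step: arithmetic of the values.** Each $\chi_j$ occurs in a tensor construction on $V$. It is therefore a subquotient of an irreducible overconvergent $F$-isocrystal. By Theorem 3.2, there is a constant $c_j$ such that $c_j^{\deg x}\chi_j(\mathrm{Fr}_x)$ is algebraic for all closed points $x$.

Let $y_j(x)\in\overline{\mathbb Q}^\times\otimes\mathbb Q$ be the $(\deg x)$-th root of this number. Its absolute values away from $p$ are $1$. Its valuations above $p$ are slopes of finitely many $F$-isocrystals on a curve. They therefore lie in a finite set independent of $x$.

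**Third step: transcendence.** By (5.1), the differences of the vectors $(\log y_j(x))_j$ lie in a hyperplane. Lemma 5.1 gives a nonzero $b\in\mathbb Z^t$ such that the logarithms of the elements $y(x)=\prod_jy_j(x)^{b_j}$ span a finite-dimensional $\mathbb Q$-space.

The kernel of $\log$ on $\overline{\mathbb Q}^\times\otimes\mathbb Q$ is $p^{\mathbb Q}$. So all $y(x)$ lie in $L^\times\otimes\mathbb Q$ for one number field $L$. An element of this group is determined by its absolute values. By the second step, $y(x)$ takes finitely many values.

Put $\chi=\prod\chi_j^{b_j}$. All Frobenius elements now lie in a finite union of closed sets $\{\log\chi=a\deg\}$. By Chebotarev's theorem, this union is $\pi_1(U)$. Hence $\log\chi=0$ on $\Gamma$, and $\chi$ is trivial on $\mathbf G$. This contradicts $b\ne0$. ∎

## 6. The generalized hypergeometric operator

### 6.1. Sections and the upper bound

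For a series $g=\sum_{k\ge0}c(k)z^k$ with bounded coefficients, let $N(g)$ be the $E$-span of the $\delta^jg$. For $0\le i<p$ and a continuous function $u:\mathbb Z_p\to\mathbb Q_p$, put
$$\Lambda_ig=\sum_kc(i+pk)z^k,\qquad u(\delta)g=\sum_ku(k)c(k)z^k.$$

**Lemma 6.1.** *If $N(g)$ is finite-dimensional, then $u(\delta)g\in N(g)$ and $N(g)=\sigma^*\sum_iN(\Lambda_ig)$.*

*Proof.* The space $N(g)$ is closed, and $u$ is a uniform limit of polynomials. This proves the first claim. Applied to the indicator of $i+p\mathbb Z_p$, it gives $z^i\sigma(\Lambda_ig)\in N(g)$. The sum of these series is $g$, and $\delta\sigma=p\sigma\delta$. ∎

Call two series *equivalent* if their ratios $c(k+1)/c(k)$ differ by a continuous factor $\mathbb Z_p\to1+p\mathbb Z_p$. Partial products of such a factor are again continuous. So one series is a constant times $u(\delta)$ of the other, where $u$ takes values in $1+p\mathbb Z_p$. Equivalent series thus have the same space $N$, when it is finite-dimensional, and they have equivalent sections.

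For $\gamma\in\mathbb Z_{(p)}$, Dwork's map is defined by $D\gamma\in\mathbb Z_{(p)}$ and $pD\gamma-\gamma\in\{0,\dots,p-1\}$.

*Proof of the inequality in Theorem 1.2.* If $\gamma\notin\mathbb Z_{(p)}$, then $(\gamma+k)/\gamma\in1+p\mathbb Z_p$. Hence $f$ is equivalent to
$$F(\gamma)=\sum_k\lambda^k\prod_\gamma(\gamma)_k^{\pm1}z^k$$
for some $\lambda\in\mathbb Q^\times$. Here $\gamma$ runs over the $p$-integral parameters, with sign $+$ for the $\alpha_i$ and $-$ for the $\beta_j$. Let $\mu$ be the sum of the signs.

The $k$-th coefficient has valuation $\kappa k+O(\log k)$, where $\kappa=v_p(\lambda)+\mu/(p-1)$. Integrality forces $\kappa\ge0$. If $\kappa>0$, then $f\in E$ and $r=1$. Otherwise $\lambda^{p-1}(-p)^\mu\in1+p\mathbb Z_p$. By Wilson's theorem,
$$\prod_{j=0}^{p-1}(\gamma+i+pk+j)=-p\,\bigl(D(\gamma+i)+k\bigr)\,b(k),$$
where $b$ is a polynomial with values in $1+p\mathbb Z_p$. Therefore
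$$\Lambda_iF(\gamma)\ \text{ is equivalent to }\ F(D(\gamma+i)).\tag{6.1}$$

Let $N_s$ be the sum of the $N(g)$ over the $s$-fold sections $g$ of $f$. Lemma 6.1 gives $N_s=\sigma^*N_{s+1}$. By (6.1), each $g$ is equivalent to some $F(D^s\gamma+\epsilon_\gamma)$, where $\epsilon_\gamma\in\{0,1\}$ and the parameter $\beta_n=1$ is unchanged.

For large $s$, the number $D^s\gamma$ is the representative of $p^{-s}\gamma\in\mathbb Z_{(p)}/\mathbb Z$ in $(0,1]$. For large $s\in\ell\mathbb Z$, the $D^s\gamma$ thus form fixed multisets $\alpha^*$ and $\beta^*$. Let $g^*$ be the series $F$ with upper parameters $\alpha^*$ and lower parameters $\beta^*+1$, except that one lower parameter $1$ is kept. Each $F(D^s\gamma+\epsilon_\gamma)$ lies in $\mathbb Q[\delta]g^*$.

The series $g^*$ satisfies a differential equation of order at most $n$. So the bounded series in $\mathbb Q[\delta]g^*$ span an $E$-space of dimension at most $n$. Consequently the decreasing sequence
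$$\mathcal N_s=\sum_{j\ge0}N_{s+j\ell}\qquad(s\in\ell\mathbb Z,\ s\ge0)$$
stabilizes at a space $\mathcal N$ of dimension at most $n$. We have $\sigma^{\ell*}\mathcal N=\mathcal N$, and $f\in\sigma^{s*}N_s\subset\mathcal N$ for large $s\in\ell\mathbb Z$. Thus $r\le n$, and Theorem 2.1 applies. ∎

### 6.2. The differential Galois group

Assume (H) from now on. The operator
$$\mathcal H=\prod_j(\delta+\beta_j-1)-z\prod_i(\delta+\alpha_i)$$
defines a differential module $M(\mathbf a)$ over $\mathbb Q(z)$. We use the following facts from [BH] and [Ka, Chap. 3].

- The module is absolutely irreducible. It depends only on $\mathbf a$, and it determines $\mathbf a$.
- Its dual is $M(-\mathbf a)$, and its twist by $z^{-t}$ is $M(\mathbf a+t)$.
- Its monodromy at $1$ is a pseudo-reflection of determinant $\exp\bigl(2\pi i\sum(\beta_j-\alpha_j)\bigr)$.

No $\alpha_i$ is an integer. The recurrence given by $\mathcal H$ therefore shows that every two-sided series solution is a multiple of $f$. So the horizontal maps $M(\mathbf a)\to W$ form a line, also after a finite extension of constants. Let $N(\mathbf a)$ be the $E$-span of their images.

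Lemma 6.1 and (6.1) give $N(\mathbf a)=\sigma^*N(p^{-1}\mathbf a)$. In particular, $N(\mathbf a)=N(f)$ is $\sigma^\ell$-stable. The space $N$ of Theorem 2.1 is $\delta$-stable, so
$$N=N(\mathbf a),\qquad\sigma^{i*}N=N(p^i\mathbf a).\tag{6.2}$$

**Lemma 6.2.** *If $r=n$, the $\beta_j$ are distinct modulo $\mathbb Z$.*

*Proof.* We may take the parameters in $(0,1]$. Write
$$\tbinom{\delta}{k}f=\sum_{j<n}b_{kj}(z)\,\delta^jf,\qquad b_{kj}\in\mathbb Q[z,(1-z)^{-1}].$$
The left side is bounded in $k$, and the $\delta^jf$ form a basis of $N$. So the $b_{kj}$, and hence the $b_{kj}(0)$, are bounded.

Now $\sum_jb_{kj}(0)T^j$ is the remainder of $\binom Tk$ modulo $\prod(T+\beta_j-1)$. At a double root $t$, the derivatives of the $\binom Tk$ would be bounded. But they are the coefficients of $(1+u)^t\log(1+u)$, which are unbounded. ∎

Until the end of §6.5, assume that $f$ is transcendental. The pair $\mathbf a$ is the preimage, under multiplication by $m$, of a pair $\mathbf a'$ of size $n'=n/m$ with no translation symmetry. Note that $m\mid d$. Put $z=y^m=x^d$.

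By Kummer induction [Ka, §3.5], the pullback of $M(p^i\mathbf a)$ to the $y$-line is $\bigoplus_{\zeta\in\mu_m}M_{i,\zeta}$. Here $M_{i,\zeta}$ is $M(p^i\mathbf a')$ in the variable $\zeta y$. These modules have infinite monodromy, so they are not Belyi induced. By [Ka, Thm. 3.5.8], the Lie algebra $\mathfrak g_{i,\zeta}$ of the differential Galois group of $M_{i,\zeta}$ is $\mathfrak{sl}_{n'}$, $\mathfrak{sp}_{n'}$ or $\mathfrak{so}_{n'}$. It acts irreducibly on the solution space $S_{i,\zeta}$.

Put $(i,\zeta)$ and $(i',\zeta')$ in the same *class* if $\zeta=\zeta'$ and $p^{i'}\mathbf a\sim\pm p^i\mathbf a$. On the $x$-line, modules in one class become isomorphic or dual.

**Lemma 6.3.** *The algebra $\mathfrak g_{i,\zeta}$ is $\mathfrak{sp}_{n'}$ in the symplectic type, $\mathfrak{so}_{n'}$ in the orthogonal type, and $\mathfrak{sl}_{n'}$ otherwise. The Lie algebra $\mathfrak g$ of $\bigoplus M_{i,\zeta}$ is the product of one copy of this algebra for each class.*

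*Proof.* Suppose first that $M(\mathbf b')\cong M(\mathbf b)\otimes L$, where $L$ has rank one and $M(\mathbf b)$ has rank at least $2$. If $L$ is unramified at $1$, then $\mathbf b'\sim\mathbf b$. Otherwise, comparing the pseudo-reflections shows that the rank is $2$ and that $L\otimes\det M(\mathbf b)$ is unramified at $1$. In that case $\mathbf b'\sim-\mathbf b$.

Hence, if $n'\ge3$ and $\mathfrak g_{i,\zeta}$ preserves a bilinear form, then $-\mathbf a\sim\mathbf a$. Conversely, if $-\mathbf a\sim\mathbf a$, the monodromy on the $x$-line preserves a form. The pseudo-reflection has determinant $1$ if the form is alternating, and $-1$ if it is symmetric. This proves the first assertion.

For the second we use the Goursat–Kolchin–Ribet argument [Ka, §1.8]. Let $H$ be the differential Galois group of the sum on the $y$-line. The algebra $\mathfrak g$ is semisimple, so it is the product of its minimal $H$-stable ideals. Each $\mathfrak g_{i,\zeta}$ is simple, or is $\mathfrak{so}_4$ with its two factors exchanged by a reflection. So exactly one minimal ideal acts nontrivially on $S_{i,\zeta}$, and it maps isomorphically onto $\mathfrak g_{i,\zeta}$. This ideal is constant on each class.

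If two indices share an ideal, their adjoint local systems are isomorphic. Comparing the singular points gives $\zeta=\zeta'$. An automorphism of our algebra takes the standard representation to itself or to its dual, except for triality in $\mathfrak{so}_8$. Triality is excluded, because a reflection exchanges the half-spin representations, whereas $S_{i',\zeta}$ is a representation of $H$.

By Schur's lemma, $M_{i',\zeta}$ is a rank one twist of $M_{i,\zeta}$ or of its dual. By the first paragraph, the two indices lie in one class. ∎

### 6.3. The slope filtration

Let $\mathbb F$ be a finite field of characteristic $p$ containing $\mu_d$. Let $K/\mathbb Q_p$ be unramified with residue field $\mathbb F$, and put $\sigma_1=\sigma^{[\mathbb F:\mathbb F_p]}$.

By Miyatani [Mi, Main Theorem and §4.2], $M(p^i\mathbf a)$ underlies an absolutely irreducible overconvergent isocrystal on $\mathbb P^1_{\mathbb F}\setminus\{0,1,\infty\}$. It has a Frobenius structure whose traces are hypergeometric character sums, which lie in $\mathbb Q(\mu_{dp})$. (Miyatani's sign convention differs from ours only for $p=2$, where $z\mapsto-z$ lifts the identity.) The Frobenius structure is unique up to a scalar, so a multiple of it is defined over $K$. Call the resulting $F$-isocrystal $\mathcal M_i^\dagger$.

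Choose an affine open set on which all slopes are constant, and let $U$ be its preimage in the $x$-line. Enlarge $\mathbb F$ so that the points outside $U$ are rational. Let $\mathcal M^\dagger$ be the pullback of $\bigoplus_i\mathcal M_i^\dagger$ to $U$.

**Lemma 6.4.** *The group $G(\mathcal M^\dagger)$ is the differential Galois group of $\bigoplus M_{i,\zeta}$ on the $x$-line.*

*Proof.* It suffices to show that every subobject of a tensor construction on $\mathcal M^\dagger$ comes from a differential submodule over $K(x)$.

Each missing residue disc contains at most one singular point. This point is regular, with exponents in $\mathbb Z_{(p)}$. By the transfer theorem [Ke, Thm. 13.7.1], a change of basis meromorphic on the disc reduces the system to $t\,dY/dt=AY$. Here $A$ is constant, and no two of its eigenvalues differ by a nonzero integer. Over an annulus, the submodules of such a system are spanned by constant vectors. So the subobject extends across every disc, and it is algebraic by rigid GAGA. ∎

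For fixed $i$, the $M_{i,\zeta}$ thus give pairwise nonisomorphic irreducible isocrystals on $U$. Each has a Frobenius structure, so each is preserved by that of $\mathcal M_i^\dagger$.

We identify fibre functors over an algebraically closed field $C\supset\breve{\mathbb Q}_p$. The slope filtration then defines a flag in $S_{i,\zeta}$. Its first step $B_{i,\zeta}$ is dual to the quotient of largest slope. Frobenius structures are unique up to scalars, so the isomorphisms and dualities on the $x$-line respect these flags.

By Theorem 3.1, the Lie algebra $\mathfrak p$ of $G(\mathcal M)$ is the stabilizer of the flags in $\mathfrak g$. It is a product of parabolic subalgebras, one for each class. In the symplectic and orthogonal types the flag is self-orthogonal. Hence, in all types,
$$B_{i,\zeta}\ne S_{i,\zeta}\ \Longrightarrow\ \mathfrak p\to\mathfrak{gl}(B_{i,\zeta})\text{ is onto}.\tag{6.3}$$
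In particular, $\mathfrak p$ always acts irreducibly on $B_{i,\zeta}$.

**Proposition 6.5.** *The module $N(p^i\mathbf a)\otimes K$ is the generic fibre of the quotient of largest slope of $\mathcal M_i$. We have*
$$V\otimes_{\mathbb Q_p}C=\bigoplus_{i,\zeta}B_{i,\zeta},\qquad\dim B_{i,\zeta}=r':=r/m.$$
*All components $v_{i,\zeta}$ of $v$ are nonzero, and $\operatorname{Lie}(\Gamma)\otimes C$ is the image of $\mathfrak p$.*

*Proof.* A horizontal map $\epsilon:M(p^i\mathbf a)\otimes EK\to WK$ is unique up to a scalar. After rescaling the Frobenius structure, $\epsilon$ therefore commutes with Frobenius. Its image $N(p^i\mathbf a)\otimes K$ is unit-root, by the proof of Theorem 2.1. It is thus a quotient of the generic fibre of the graded piece of slope $0$, and it extends to a unit-root $F$-isocrystal on our open set.

The map $\epsilon$ extends as well. This is a case of de Jong's theorem [dJ], and can be seen directly. Let $R\subset EK$ be the ring of functions on the tube of the open set. On the part of slopes $\le0$, the map $\epsilon$ is defined over $R$. Its class modulo $R$ is then a matrix $\xi$ on the quotient of positive slopes. Compatibility with Frobenius gives $\sigma_1^k\xi\to0$. But $\sigma_1$ is an isometry of $EK/R$, since the coordinate ring of the open set is integrally closed. So $\xi=0$.

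Dually, the image of $\epsilon$ gives a $\mathfrak p$-stable subspace $B\subset\bigoplus_\zeta S_{i,\zeta}$. The map $M(p^i\mathbf a)\otimes K(y)\to\widetilde W$ is injective, because $K(y)$ and $W$ are linearly disjoint over $\mathbb Q_p(z)$. So its restriction $v_{i,\zeta}$ to $M_{i,\zeta}$ is nonzero, and $B$ projects nontrivially to each $S_{i,\zeta}$.

The algebra $\mathfrak p$ is a product over $\zeta$ and kills no nonzero vector of $S_{i,\zeta}$. Therefore $B\cap S_{i,\zeta}\ne0$. This intersection contains the highest weight line, hence contains $B_{i,\zeta}$. As $B$ has a single slope, $B=\bigoplus_\zeta B_{i,\zeta}$. Deck transformations permute the summands, so each has dimension $r/m$.

The description of $V$ follows from (2.1) and (6.2). It shows that $V$ is a semisimple representation of $\pi_1(U)$ of overconvergent origin. The last assertion follows from Theorem 3.4 and [Cr, Prop. 3.7]. ∎

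### 6.4. The exponent

*Proof of Theorem 1.3(i).* By Theorem 2.1 and Proposition 6.5, we have $e=\dim\mathfrak pv$. The ambient space has dimension $r\ell$. We compute the codimension of $\mathfrak pv$ class by class. There are $m\ell/(2\tau)$ classes in the unitary type and $m\ell/\tau$ otherwise.

The invariants in the table are the same for all $p^i\mathbf a$, so it suffices to treat the class of $(0,\zeta)$. Write $S=S_{0,\zeta}$ and $B=B_{0,\zeta}$.

If $p^i\mathbf a\sim\mathbf a$, then $p^i\mathbf a=\mathbf a-\beta_j$ for some $j$. The vector $v_{i,\zeta}$ becomes a local solution of $M_{0,\zeta}$ at $y=0$, with exponent $-m\beta_j$ modulo $\mathbb Z$. Different $i$ give different exponents. We obtain $\tau$ independent vectors of $B$, and in particular $\tau\le r'$.

In the unitary type, the indices with $p^i\mathbf a=-(\mathbf a-\beta_j)$ likewise give $\tau$ independent vectors in the first step $B'$ of the flag of $S^\vee$. We have $\dim B'=r'$.

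*The case $r<n$.* Outside the unitary type, (6.3) shows that the codimension is $0$. In the unitary type, $B\subset B'^\perp$. If the inclusion is strict, $\mathfrak p$ surjects onto $\mathfrak{gl}(B)\times\mathfrak{gl}(B')$, and the codimension is again $0$. Otherwise $n'=2r'$, and the image of $\mathfrak p$ is a hyperplane containing $\mathfrak{sl}(B)\times\mathfrak{sl}(B')$. The codimension is then $0$ if $\tau<r'$, and $1$ if $\tau=r'$.

*The case $r=n$.* Now $\mathfrak p=\mathfrak g$. By Lemma 6.2, the local solutions at $0$ form a basis of $S$ indexed by distinct exponents. Up to scalars, our vectors belong to this basis and our covectors to the dual basis.

In the linear type, the codimension is $1$ if $\tau=n'$ and $0$ otherwise. It therefore equals $\theta$.

In the symplectic and orthogonal types, Witt's theorem shows that the only constraints are the pairings of the $\tau$ vectors. The codimensions are $\tau(\tau-1)/2$ and $\tau(\tau+1)/2$.

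In the unitary type, let $X\subset S$ be the span of the vectors and $Y\subset S$ the common kernel of the covectors. The stabilizer in $\mathfrak{gl}(S)$ is $\operatorname{Hom}(S/X,Y)$, of dimension $(n'-\tau)^2$. So the $\mathfrak{gl}(S)$-orbit has codimension $\tau^2$. Passing to $\mathfrak{sl}(S)$ adds $1$ exactly when this stabilizer is traceless, that is, when $Y\subset X$. This means that every exponent indexes a vector or a covector, which is the condition $\theta=1$.

Multiplying by the number of classes gives the table. ∎

The same flags show that
$$r<n\ \text{ and }\ \mathbf a\text{ not linear}\ \Longrightarrow\ 2r\le n,\tag{6.4}$$
because $B$ is isotropic or is contained in $B'^\perp$.

*Proof of the inequality in Theorem 1.3(ii).* If $\ell<\varphi(d)$, then $\ell\le\varphi(d)/2$, and we are done. Otherwise $p$ generates $(\mathbb Z/d)^\times$, so $\mathbf a$ is not linear. By (6.4), it remains to exclude $r=n$.

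Suppose $r=n$. Then $\mathcal M_0$ has a single slope. In Miyatani's normalization, its Frobenius polynomials have coefficients in $\mathbb Q(\mu_{dp})$, which has only one place above $p$. A ratio of two Frobenius eigenvalues at a point is therefore a unit at every place above $p$. By Theorem 3.2, it has absolute value $1$ at all other places. So it is a root of unity, of bounded degree and hence of bounded order.

By Chebotarev's theorem, $\mathfrak p=\mathfrak g$ then acts nilpotently on $\operatorname{End}(S_{0,\zeta})$. This contradicts Lemma 6.3. ∎

### 6.5. The rank at large primes

*Proof of Theorem 1.3(iii).* Put $\mathbf a_j=p^{-j}\mathbf a$, $Z_j=Z_{\mathbf a_j}$, $h_j=h(\mathbf a_j)$ and $h=\min h_j$. Only finitely many pairs $\mathbf a_j$ occur as $p$ varies. Represent them in $(0,1]$.

For $t\in[0,1)$, let $g_{j,t}=\sum_kc_{j,t}(k)z^k$ be the hypergeometric series obtained from $\mathbf a_j$ by adding $1$ to each parameter $\le t$. Counting multiples of powers of $p$ gives, for every $p\nmid d$, Christol's formula [C2]:
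$$v_p(c_{0,0}(k))=\sum_{j\ge1}Z_j(\{k/p^j\}).\tag{6.5}$$
Let $p>2d$. By (6.1) and the same count,
$$\Lambda_ig_{j,t}=c_{j,t}(i)\,u(\delta)\,g_{j+1,t'},\qquad t'=\frac{i+t}{p},\qquad v_p(c_{j,t}(i))=Z_{j+1}(t'),\tag{6.6}$$
where $u$ takes values in $1+p\mathbb Z_p$.

We have $Z_j\ge0$ for all $j$. Otherwise some $Z_j$ is negative on an interval $[i/p,(i+1)/p)$. Choose $k$ with digit $i$ in many positions congruent to $j-1$ modulo $\ell$, and with digit $0$ elsewhere. Then (6.5) contradicts the boundedness of $g_{0,0}$. By (6.6), all $g_{j,t}$ are integral.

Since $Z_{\mathbf a}(t)=Z_{\mathbf a'}(\{mt\})$, the series attached to $\mathbf a'$ is integral too. Passing to $\mathbf a'$ divides $h$ by $m$. By Proposition 6.5, it also divides $r$ by $m$. So we may assume $m=1$. Below, $I$ and $J$ denote maximal intervals on which the relevant $Z_j$ vanishes.

**Upper bound.** Let $L$ be the lattice in $N(\mathbf a_j)$ generated by all $u(\delta)g_{j,t}$ with $u:\mathbb Z_p\to\mathbb Z_p$ continuous. Put $L'=pL+\sum_I\mathcal O_E\,g_{j,I}$.

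Finitely many $u$ suffice to generate $L$. Modulo $p$, they are constant on the classes modulo $p^s$ for large $s\in\ell\mathbb Z$. By (6.6), $L$ then lies in the $\mathcal O_E$-span of $\sigma^sL'$. That span has the same index as $L'$ in $N(\mathbf a_j)\cap\mathcal O_W$. Hence $L=L'$, and Nakayama's lemma gives $r\le h_j$.

**Relations of small degree.** For $\nu\ge0$ and $k\ge0$, the $k$-th coefficient of $z^{-\nu}g_{j,t}$ is $c_{j,0}(k)$ times a rational function of $k$. Its poles are the numbers $-(\beta+\mu)$, where $\beta$ is a lower parameter, $\mu\ge0$ is an integer, and $\beta+\mu\le t+\nu$. A new pole appears as $t+\nu$ passes from one interval $I+\nu$ to the next.

So the $g_{j,I}$ are linearly independent over $\mathbb Q(z)$. For large $p$, their reductions satisfy no relation with coefficients of degree $\le1$. Taking sections, we obtain, for $b_J\in\mathbb F_p[z]$,
$$\sum_Jb_J\,\sigma^s\bar g_{j,J}=0\ \text{ and }\ \deg b_J<2p^s\quad\Longrightarrow\quad\text{all }b_J=0.\tag{6.7}$$

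By (6.6), $(\bar g_{j,I})_I=H_j\cdot(\sigma\bar g_{j+1,J})_J$ for a matrix $H_j$ of polynomials of degree $<p$. By (6.7), every linear relation among the $\bar g_{0,I}$ annihilates
$$H_0\,\sigma(H_1)\cdots\sigma^{s-1}(H_{s-1})$$
for large $s$. To prove $r\ge h$, it suffices to show that these products have rank at least $h$.

**Transversality.** Let $F\subset M(\mathbf a_j)$ be the span of the $g_{j,I}$. Let $Q$ be the differential submodule of $\bigwedge^hM(\mathbf a_j)$ generated by $\bigwedge^hF$. We claim that no nonzero decomposable form over $\overline{\mathbb Q(z)}$ vanishes on $Q$.

Otherwise, $Q$ and $Q^\perp$ correspond to subspaces which are stable under the differential Galois group and contain nonzero decomposable vectors. By Borel's fixed point theorem, each contains the top exterior power of a Borel-stable subspace. For our groups, a Borel subgroup has a unique stable subspace in each dimension. The only exception is the middle dimension in the even orthogonal case, where the reflection exchanges the two families. So $Q$ and $Q^\perp$ contain these vectors for all Borel subgroups. Opposite Borel subgroups then give a nonzero pairing, a contradiction. By the Nullstellensatz, the claim persists modulo large $p$.

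**Conclusion.** Write $\bar g_{j,0}=\sum_JP_J\,\sigma\bar g_{j+1,J}$. Apply to this identity the operator $\mathcal H$, and the operators taking $g_{j,0}$ to the $g_{j,I}$, with denominators cleared. By (6.7), each $P_J$ defines a horizontal linear form on $M(\mathbf a_j)$ modulo $p$, and its values on the $g_{j,I}$ form the $J$-th column of $H_j$.

The $P_J$ have disjoint nonempty supports in $[0,p)$, so they are independent over $\mathbb F_p(z^p)$. Thus any $h$ independent vectors over $\mathbb F_p(z^p)$ give $h$ independent horizontal forms. Their exterior product is horizontal and does not vanish on $Q$. So it does not vanish on $\bigwedge^hF$.

Hence $H_j\,\sigma(A)$ has rank at least $h$ whenever $A$ does. Induction on $s$ finishes the proof. ∎

### 6.6. Sharpness and examples

**Equality in Theorem 1.2.** Fix $n\ge2$ and let $p$ be large. Choose $0<A<p^n-1$, prime to $p^n-1$, whose $n$ digits in base $p$ differ pairwise by at least $4$. This is possible because only $O(p^{n-1})$ integers fail the digit condition, while $\varphi(p^n-1)/p^{n-1}\to\infty$.

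Let $\alpha_1<\dots<\alpha_n$ be the fractional parts of the $p^jA/(p^n-1)$. For $j<n$, choose $\beta_j\in(\alpha_j,\alpha_{j+1})\cap\frac1{p-1}\mathbb Z$ with $n\beta_j\notin\mathbb Z$. Then $\ell=1$ and the parameters interlace.

By (6.5), $f$ is integral. So are the series attached to the pairs $\mathbf a-\beta_j$ and $(\alpha_i-\beta,\alpha_i-\alpha)$. Thus $M(\mathbf a)$ has a basis of solutions $z^{-\beta_j}\times$(bounded series) at $0$, and a basis $z^{-\alpha_i}\times$(bounded series in $1/z$) at $\infty$. The space $V$ embeds in each solution space, compatibly with inertia.

At $\infty$, we get an element of $\Gamma$ whose eigenvalues have order $p^n-1$. Hence $r=n$, and this element reduces to a Singer cycle. By Kantor's theorem [Kn], the reduction of $\Gamma$ contains and normalizes $\mathrm{GL}_{n/k}(\mathbb F_{p^k})$ for some $k\mid n$. Its $n$-th powers are then $\mathbb F_{p^k}$-linear.

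At $0$, we get an element whose $n$-th power has $1$ as a simple eigenvalue modulo $p$. So $k=1$. By [S1, IV.3.4, Lemma 3 and exercises], $\Gamma\supset\mathrm{SL}_n(\mathbb Z_p)$. This group is transitive on primitive vectors, so (4.1) gives
$$\deg_{p^s}f=(p^n-1)\,p^{n(s-1)}\qquad\text{for all }s\ge1.$$

**Equality in Theorem 1.3(ii).** Let $\pi$ be an odd prime, and let $p$ be an odd prime generating $(\mathbb Z/\pi)^\times$. With $a=1/\pi$, take
$$\alpha=(a,a,a+\tfrac12,a+\tfrac12),\qquad\beta=(2a,2a,1,1).$$
The coefficients $16^{-k}\binom{2a+2k-1}{k}^2$ are $p$-integral. We have $d=2\pi$ and $\ell=\varphi(d)$. The monodromy at $0$ has infinite order, so $f$ is transcendental.

Since $-\mathbf a+2a=\mathbf a$, the type is neither linear nor unitary, and $r\ge\tau\ge2$. Lemma 6.2 and (6.4) give $r=2$. Hence $e=2\varphi(d)=n\varphi(d)/2$. This completes the proofs of Theorems 1.2 and 1.3.

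**The two examples of [V1].** For ${}_3F_2(\frac19,\frac49,\frac59;\frac13,1;z)$, the exponent obtained in [V1] is $54$. Here $\ell$ is the order of $p$ modulo $9$. We have $h(\lambda\mathbf a)=2$ for $\lambda\equiv1\pmod3$, and $h(\lambda\mathbf a)=1$ for $\lambda\equiv2\pmod 3$. For large $p$, Theorem 1.3 gives $e=2$ if $p\equiv\pm1\pmod9$, and $e=6$ otherwise.

For ${}_2F_1(\frac13,\frac12;\frac5{12};z)$, the exponent obtained in [V1] is $16$. For large $p\equiv1,7,11\pmod{12}$, we find $(\ell,r)=(1,2),(2,1),(2,2)$ respectively. The first two cases are linear and the third is unitary, with $m=\tau=1$ and $\theta=0$. The exact exponents are $e=2,2,3$.
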